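\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\chicr}{\chi_{\rm cr}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\eb}{\mathbf e}
\newcommand{\pb}{\mathbf p}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\xb}{\mathbf x}
\newcommand{\yb}{\mathbf y}
\newcommand{\zb}{\mathbf z}
\newcommand{\1}{\mathbf 1}

\title{A multipartite K\"uhn--Osthus theorem with constant error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every graph $H$ of chromatic number $r\ge 3$ and every $s\ge r$, we determine up to an additive constant the multipartite minimum degree that forces a perfect $H$-tiling in a balanced $s$-partite graph. This removes the linear error term from a theorem of Martin, Mycroft and Skokan, and it applies to every class size for which a perfect tiling is possible at all. We also prove a multipartite version of the theorem of Shokoufandeh and Zhao: at the degree given by the critical chromatic number, only a bounded number of vertices need be left uncovered.
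\end{abstract}

\section{Introduction}

\subsection{Motivation}

An \emph{$H$-tiling} of a graph $G$ is a family of disjoint copies of $H$ in $G$, and it is \emph{perfect} if no vertex is left over. The minimum degree that forces a perfect $H$-tiling was found for cliques by Hajnal and Szemer\'edi~\cite{HSz}. For general $H$, bounds were first proved with a linear error term, which was later reduced to a constant. In this way Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSSz} sharpened the theorem of Alon and Yuster~\cite{AY}, and Shokoufandeh and Zhao~\cite{SZ} sharpened the theorem of Koml\'os~\cite{K} on almost perfect tilings. K\"uhn and Osthus~\cite{KO} then showed that the threshold for a perfect tiling of an $n$-vertex graph is $(1-1/\chi^*(H))n+O(1)$, for a parameter $\chi^*(H)$ which we recall below.

Less is known when the host graph is multipartite. An $s$-partite graph $G$ is \emph{balanced} if its classes have a common size $n$, and $\delta^*(G)$ denotes the least number of neighbours that a vertex has in a class other than its own. The clique case, raised by Fischer~\cite{F}, was solved exactly for large $n$ by Keevash and Mycroft~\cite{KM}, after the cases $K_3$ and $K_4$~\cite{MM,MSz} and asymptotic solutions~\cite{KMgeo,LM}. For bipartite $G$ and $H$, Bush and Zhao~\cite{BZ} found the threshold up to a constant, following work of Zhao~\cite{Z}. For tripartite $G$, Hogenson, Martin and Zhao~\cite{HMZ}, building on~\cite{MZ}, proved that $\delta^*(G)\ge 2n/3+2t-1$ forces a perfect $K_{t,t,t}$-tiling when $n$ is a large multiple of $t$. This gives the threshold up to a constant for $3$-chromatic graphs $H$ with $\chi^*(H)=3$, when $|V(H)|$ divides $n$.

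For arbitrary $H$, the best results we know of are asymptotic. They are the multipartite Alon--Yuster theorem of Martin and Skokan~\cite{MS} and the multipartite K\"uhn--Osthus theorem of Martin, Mycroft and Skokan~\cite{MMS}. Here we obtain a constant error term for every $H$ with $\chi(H)\ge3$, both for perfect and for almost perfect tilings.

\subsection{Main results}

Let $H$ have $h$ vertices and chromatic number $r\ge3$, and consider all proper $r$-colourings of $H$. Define $\sigma(H)$ so that the smallest colour class occurring in any of them has size $\sigma(H)h$. Let $\gcd(H)$ be the greatest common divisor of all differences between the sizes of two classes of the same colouring, with $\gcd(H)=\infty$ if these differences all vanish. Put
\[
\chicr(H):=\frac{r-1}{1-\sigma(H)},\qquad
\chi^*(H):=\begin{cases}\chicr(H)&\text{if }\gcd(H)=1,\\ r&\text{otherwise.}\end{cases}
\]
The theorem that we improve is the following.

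\begin{theo}[Martin--Mycroft--Skokan~\cite{MMS}]\label{theo:MMS}
Let $\chi(H)=r\ge3$, let $\alpha>0$, and let $n$ be a sufficiently large multiple of $h$. Every balanced $r$-partite graph $G$ with classes of size $n$ and $\delta^*(G)\ge(1-1/\chi^*(H)+\alpha)n$ has a perfect $H$-tiling.
\end{theo}

We replace $\alpha n$ by a constant, allow any number $s\ge r$ of classes, and assume only a necessary condition on $n$. Write $K_s(n)$ for the complete $s$-partite graph with classes of size $n$.

\begin{theo}\label{theo:main}
Let $H$ be a graph on $h$ vertices with $\chi(H)=r\ge3$, and let $s\ge r$. There is a constant $C=C(H,s)$ with the following property. Let $G$ be a balanced $s$-partite graph with classes of size $n$ and
\[
\delta^*(G)\ge\Big(1-\frac1{\chi^*(H)}\Big)n+C.
\]
Then $G$ has a perfect $H$-tiling if and only if $K_s(n)$ has one. Such a tiling exists whenever $h\mid n$. If $\gcd(H)=1$ or $s>r$, then it exists whenever $h\mid sn$.
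\end{theo}

For every $H$ and $s$ the statement becomes false if $C$ is replaced by $-2$; see Section~\ref{sec:lower}.

It was also shown in~\cite{MMS} that $\delta^*(G)\ge(1-1/\chicr(H))n$ gives an $H$-tiling missing $o(n)$ vertices. The case $t=0$ of our second theorem reduces this to a constant, as was done in~\cite{SZ} for ordinary graphs and in~\cite{BZ} for bipartite graphs.

\begin{theo}\label{theo:almost}
Let $s\ge\chi(H)\ge3$. There is a constant $C=C(H,s)$ such that, for all $t\ge0$, every balanced $s$-partite graph $G$ with classes of size $n$ and $\delta^*(G)\ge(1-1/\chicr(H))n-t$ has an $H$-tiling missing at most $C(t+1)$ vertices.
\end{theo}

Both theorems follow from a single statement. For positive integers $a\le b$, let $B=B(a,b)$ be the complete $r$-partite graph with one class of size $a$ and $r-1$ classes of size $b$. Its order is $|B|=a+(r-1)b$.

\begin{theo}\label{theo:combined}
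Let $s\ge r=\chi(H)\ge3$, and suppose that $B=B(a,b)$ has a perfect $H$-tiling. There is a constant $C=C(H,s,a,b)$ such that the following hold for every balanced $s$-partite graph $G$ whose class size $n$ is a multiple of $|B|$ and which satisfies $\delta^*(G)\ge(1-b/|B|)n+C$.
\begin{enumerate}[(i)]
\item $G$ has an $H$-tiling missing at most $C$ vertices.
\item If $a=b$ or $\gcd(H)=1$, then $G$ has a perfect $H$-tiling.
\end{enumerate}
\end{theo}

To prove this we split off from $G$ as many sparse `rows' as possible, in the spirit of the row decompositions of Keevash and Mycroft~\cite{KM}. The constant in the degree condition provides stars inside these rows, and we use them to make each sparse row slightly too small in every class. The main point is that this bounded slack removes all obstructions in the reduced graph, both fractional and arithmetic (Lemma~\ref{lem:integer}). As a result the near-extremal structures need not be classified, and only one case is treated separately. The passage from a fractional tiling to an actual tiling, through random subclusters, follows~\cite{MS,MMS}.

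Section~\ref{sec:prelim} contains the lemmas, Section~\ref{sec:proof} proves Theorem~\ref{theo:combined}, and Section~\ref{sec:deduce} deduces Theorems~\ref{theo:main} and~\ref{theo:almost}.

\subsection{Notation}

In Sections~\ref{sec:prelim} and~\ref{sec:proof} we fix $H,r,s,a,b$ as in Theorem~\ref{theo:combined} and put
\[
\theta:=\frac ab\in(0,1],\qquad \beta:=\frac b{|B|}=\frac1{r-1+\theta}.
\]
Constants implied by $O(\cdot)$ depend only on these fixed data. The notation $x\ll y$ means that $x$ is sufficiently small in terms of $y$ and the fixed data, and $x\pm y$ denotes a number in $[x-y,x+y]$. The classes $V_1,\dots,V_s$ of an $s$-partite graph are called \emph{columns}. For a vector $\zb$ indexed by vertices, $\zb(S)$ is the sum of its entries on $S$, and $\|\zb\|$ is its $\ell_1$-norm. The unit vector at $v$ is $\eb_v$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Clique-free sets and templates}

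Our first lemma finds a large independent set whenever the greedy construction of a clique only just fails. Close relatives were proved by Han and Zhao~\cite{HZ} and by Keevash and Mycroft~\cite[Lemma 4.2]{KM}. We give a short proof of the form we need.

\begin{lem}\label{lem:free}
Let $1\le p<t\le s$, let $\ell>0$, and let $\delta>0$ be sufficiently small. Let $S$ be a $K_{p+1}$-free $t$-partite graph whose classes $S_1,\dots,S_t$ have size at least $(p-\delta)\ell$. Suppose that every vertex has at most $(1+\delta)\ell$ non-neighbours in each other class. Then
\begin{enumerate}[(a)]
\item every class has size at most $(p+O(\delta))\ell$, and every vertex has at least $(1-O(\delta))\ell$ non-neighbours in each other class;
\item some independent set has at least $(1-O(\delta))\ell$ vertices in every class.
\end{enumerate}
\end{lem}

\begin{proof}
For $u\notin S_j$ put $F_j(u):=S_j\sm N(u)$. Any clique avoiding $S_j$ extends greedily to a $K_p$ avoiding $S_j$. The $p$ sets $F_j(u)$ with $u$ in this $K_p$ cover $S_j$, and each has size at most $(1+\delta)\ell$. This proves (a), and also shows that
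\begin{equation}\label{eq:disjoint}
|F_j(u)\cap F_j(v)|=O(\delta\ell)\quad\text{for every edge $uv$ avoiding $S_j$.}
\end{equation}
Part (b) is trivial if $p=1$, so assume $p\ge2$ and hence $t\ge3$. For $j\ne j'$ and $u\notin S_j\cup S_{j'}$ we have
\begin{equation}\label{eq:sparse}
e(F_j(u),F_{j'}(u))=O(\delta\ell^2).
\end{equation}
Indeed, by (a) there are at least $(1-O(\delta))\ell^2$ non-adjacent pairs $(w,v)\in F_j(u)\times S_{j'}$. By~\eqref{eq:disjoint} only $O(\delta\ell^2)$ of them have $v\in N(u)$. The others lie in $F_j(u)\times F_{j'}(u)$, a set of size at most $(1+\delta)^2\ell^2$.

Fix $u\in S_1$ and put $A_j:=F_j(u)$ for $j\ge2$. By~\eqref{eq:sparse} some $w\in A_2$ has $O(\delta\ell)$ neighbours in $A_3$; put $A_1:=F_1(w)$. Applying~\eqref{eq:sparse} to $u$ and to $w$ gives $e(A_j,A_3)=O(\delta\ell^2)$ for all $j\ne3$. For $j\ne3$, let $W_j$ consist of the vertices of $A_j$ with at most $\ell/4$ neighbours in $A_3$. Let $W_3$ consist of the vertices of $A_3$ with at most $\ell/4$ neighbours in $A_1\cup A_2$. All these sets have size at least $(1-O(\delta))\ell$.

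Any two vertices of $\bigcup_{j\ne3}W_j$ have at least $\ell/3$ common non-neighbours in $A_3$, so this union is independent by~\eqref{eq:disjoint}. Consequently a vertex of $W_3$ and a vertex of $W_j$, $j\ne3$, have at least $\ell/2$ common non-neighbours in $W_i$, where $i\in\{1,2\}\sm\{j\}$. So they too are non-adjacent.
\end{proof}

We next describe the reduced graphs that will arise. Let $0\le q\le r-1$; we always write $k:=r-q$. Suppose that the vertex set of an $s$-partite graph is partitioned into \emph{rows} $X^1,\dots,X^q,Y$. The sets $X^i_j:=X^i\cap V_j$ and $Y_j:=Y\cap V_j$ are its \emph{blocks}. A \emph{pattern} is an injection $\pi:[r]\to[s]$. The \emph{$i$th block of $\pi$} is $Y_{\pi(i)}$ if $i\le k$, and $X^{i-k}_{\pi(i)}$ if $i>k$. The \emph{shifts} of $\pi$ are the $s$ patterns obtained by adding a constant to $\pi$ modulo $s$.

A graph $R$ partitioned in this way is a \emph{$(q,\ell,\delta,\eta)$-template} if the following hold.
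\begin{enumerate}[(R1)]
\item $|X^i_j|=(1\pm\delta)\ell$ and $|Y_j|=(k-1+\theta\pm\delta)\ell$ for all $i,j$.
\item Each $X^i$ is independent, and any two vertices in different rows and different columns are adjacent.
\item Every vertex has at most $(1+\delta)\ell$ non-neighbours in each other column.
\item If $k\ge2$, then no independent subset of $Y$ has at least $(1-\eta)\ell$ vertices in every column.
\end{enumerate}
For small $\delta$, any $r-1$ vertices of a template have a common neighbour in each column that they avoid. Similarly, for every pattern a greedy choice gives a $K_r$ with one vertex in each of its blocks.

\subsection{Fractional tilings via linear programming}

A \emph{rooted clique} $K$ is a copy of $K_r$ with a distinguished vertex. Let $\wb_K$ be the vector equal to $\theta$ at the root, $1$ on the rest of $K$, and $0$ elsewhere. Write $\Cone(R)$ for the set of non-negative combinations of these vectors.

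A vector $\zb\in\mathbb R^{V(R)}$ is \emph{balanced} if $\zb(V_1)=\dots=\zb(V_s)$. In that case we put $\mu(\zb):=\beta\zb(V_1)$ and define its \emph{defects} by
\[
\df_{ij}(\zb):=\mu(\zb)-\zb(X^i_j)\qquad(i\in[q],\ j\in[s]).
\]
We call $\zb$ \emph{$\delta$-flat} if its entries are positive and the ratio of any two is at most $1+\delta$.

The next lemma is a stability version of the fractional tiling lemma of~\cite{MMS}. As in that paper, we test a Farkas certificate against greedily chosen cliques. Our degree condition is too weak for this to give an immediate contradiction, so we go on to extract from the certificate a set that violates (R4).

\begin{lem}\label{lem:frac}
Let $\delta\ll\eta$ and let $R$ be a $(q,\ell,\delta,\eta)$-template. Every balanced $2\delta$-flat vector $\zb$ whose defects are all zero lies in $\Cone(R)$.
\end{lem}

\begin{proof}
Scale so that $\mu(\zb)=1$. Then $\zb(X^i_j)=1$, $\zb(Y_j)=k-1+\theta$, and all entries are $(1\pm O(\delta))/\ell$. Hence, for some $\delta_1=O(\delta)$, the non-neighbours of a vertex in any other column have $\zb$-weight at most $1+\delta_1$. Suppose that $\zb\notin\Cone(R)$. By Farkas' Lemma there is a vector $\xb$ with $\xb\cdot\zb>0$ and $\xb\cdot\wb_K\le0$ for every rooted clique $K$.

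List $Y_j$ in non-increasing order of $\xb$, and let its vertices occupy consecutive half-open subintervals of $[0,k-1+\theta)$, the interval of $v$ having length $\zb(v)$. Let $f_j$ be the function equal to $\xb(v)$ on the interval of $v$. For every $t$ in its domain, the vertices $v\in Y_j$ with $\xb(v)\ge f_j(t)$ have weight greater than $t$. Put $w_k:=\theta$ and $w_i:=1$ for $i\in[r]\sm\{k\}$, and define
\[
c_{ij}:=\begin{cases}f_j\big((i-1)(1+\delta_1)\big)&\text{if }i\le k,\\ \max\{\xb(v):v\in X^{i-k}_j\}&\text{if }i>k,\end{cases}
\qquad c(\pi):=\sum_{i=1}^rw_ic_{i,\pi(i)}.
\]
Choosing vertices one at a time, and using (R2) when $i>k$, we obtain the following.
\begin{itemize}
\item[$(*)$] Let $\pi$ be a pattern and $0\le t\le k$. Every clique $u_1,\dots,u_t$ with $u_i\in Y_{\pi(i)}$ extends to a clique $u_1,\dots,u_r$ with $u_i\in V_{\pi(i)}$ and $\xb(u_i)\ge c_{i,\pi(i)}$ for all $i>t$.
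\end{itemize}
Taking $t=0$ and root $u_k$ shows that $c(\pi)\le0$ for every $\pi$.

For $i<k$ define the \emph{gap} $g_{ij}:=c_{ij}-c_{i+1,j}\ge0$. Let $g$ be the largest gap, with $g=0$ if $k=1$. For $i\le k$ let $I_i:=[i-1,i-1+w_i)$, and put
\[
\Lambda:=\sum_{j=1}^s\sum_{i=1}^k\int_{I_i}\max(c_{ij}-f_j,0).
\]
On $I_i$ the function $f_j$ can exceed $c_{ij}$ only on an initial segment of length $(i-1)\delta_1$, and there it is at most $c_{i-1,j}\le c_{ij}+g$. Therefore
\[
0<\xb\cdot\zb\le\sum_{i,j}w_ic_{ij}+O(\delta g)-\Lambda.
\]
The sum on the right is $s$ times the average of the non-positive numbers $c(\pi)$. It follows that $g>0$, so $k\ge2$. Scale $\xb$ so that $g=1$. The same inequality then gives
\begin{equation}\label{eq:tight}
\Lambda=O(\delta)\qquad\text{and}\qquad c(\pi)\ge-O(\delta)\ \text{ for every }\pi.
\end{equation}

We now compare gaps in different columns. Let $i<k$ and $j\ne j'$, and take $\pi$ with $\pi(i)=j$ and $\pi(i+1)=j'$. Apply $(*)$ with $t=0$ to the pattern in which these two values are exchanged, and root the resulting clique $K$ at its vertex in $V_{\pi(k)}$. Then $0\ge\xb\cdot\wb_K\ge c(\pi)-g_{ij}+w_{i+1}g_{ij'}$, so
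\begin{equation}\label{eq:gaps}
g_{ij}\ge\theta g_{ij'}-O(\delta).
\end{equation}
Put $\kappa:=\theta^2/(4r^2)$. Since $g=1$, there is a least $p\in[k-1]$ with $\max_jg_{pj}\ge\kappa^{k-1-p}$. Write $\tau:=\kappa^{k-1-p}$. For every $j$, minimality gives $g_{ij}\le\kappa\tau$ for $i<p$, and~\eqref{eq:gaps} gives $g_{pj}\ge\theta\tau/2$.

Let $S_j:=\{v\in Y_j:\xb(v)\ge c_{pj}-\kappa\tau\}$. The vertices of $Y_j\sm S_j$ occupy a subset of $[0,p)$ of measure at most $\Lambda/(\kappa\tau)=O(\delta)$, so $|S_j|\ge(p-O(\delta))\ell$. By Lemma~\ref{lem:free}(b) and (R4), the set $\bigcup_jS_j$ contains a clique $u_1,\dots,u_{p+1}$. Choose $\pi$ with $u_i\in S_{\pi(i)}$ for $i\le p+1$. Then
\[
\xb(u_i)\ge c_{i,\pi(i)}-r\kappa\tau\quad(i\le p),\qquad
\xb(u_{p+1})\ge c_{p+1,\pi(p+1)}+\theta\tau/2-\kappa\tau.
\]
Extend this clique by $(*)$ and root it at $u_k$. By~\eqref{eq:tight}, the resulting rooted clique $K$ satisfies
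\[
\xb\cdot\wb_K\ge c(\pi)+\theta^2\tau/2-r^2\kappa\tau\ge\theta^2\tau/4-O(\delta)>0,
\]
a contradiction.
\end{proof}

\subsection{Editing cluster sizes}

Call two vertices of the same column \emph{linked} if their common neighbourhood contains a $K_{r-1}$. This defines the \emph{link graph} of the column. For $q=0$ and $s=r$, the next lemma is a counterpart of the reachability lemma of Han and Zhao~\cite{HZ}.

\begin{lem}\label{lem:link}
Let $\delta\ll\eta$, and let $R$ be a $(q,\ell,\delta,\eta)$-template with $\theta=1$ and $k\ge2$. Then the link graph of every column is connected. If $q\ge1$, then every column meets a copy of $K_{k+1}$ in $R[Y]$.
\end{lem}

\begin{proof}
Suppose that $u,v\in V_1$ lie in different components. If $q\ge1$ we may choose $u\in Y_1$ and $v\in X^i_1$ for some $i$, since otherwise the link graph would be connected.

The set $Y\cap N(u)\cap N(v)$ satisfies the hypotheses of Lemma~\ref{lem:free} on the columns $V_2,\dots,V_s$, with $O(\delta)$ in place of $\delta$. If $q=0$, this holds with $p=r-2$. If $q\ge1$, it holds with $p=k-1$: the set equals $Y\cap N(u)$, and a $K_k$ in it would extend to a $K_{r-1}$ in $N(u)\cap N(v)$ by adding a vertex from each $X^{i'}$ with $i'\ne i$. So there is an independent set $W\subseteq Y\cap N(u)\cap N(v)$ such that $W_j:=W\cap V_j$ has size at least $(1-O(\delta))\ell$ for all $j\ge2$. We shall extend $W$ into $V_1$.

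Let $w\in V_1$, and choose $w'\in\{u,v\}$ outside the component of $w$. Lemma~\ref{lem:free}(a) applies to $S:=N(w)\cap N(w')$ with $p=r-2$, and it has two consequences.

First, $|S\cap V_2|\le(r-2+O(\delta))\ell$, so $w$ has at least $(1-O(\delta))\ell$ non-neighbours in $V_2$.

Second, if $w$ has a neighbour in $W$, then $|W_2\sm N(w)|=O(\delta\ell)$. Indeed, such a neighbour $y\in W_j$ lies in $S$. For each $j'\notin\{1,j\}$ it therefore has only $O(\delta\ell)$ non-neighbours in $V_{j'}\sm S$, whence $|W_{j'}\sm N(w)|=O(\delta\ell)$. This proves the assertion if $j\ne2$. If $j=2$ it gives a neighbour of $w$ in $W_3$, which we use in place of $y$.

Let $W_1$ be the set of vertices of $V_1$ with no neighbour in $W$. By (R2), $W_1\subseteq Y$. By the first consequence and (R3), the number of non-adjacent pairs in $V_1\times W_2$ is at least
\[
|V_1|(1-O(\delta))\ell-|V_2\sm W_2|(1+\delta)\ell\ge|W_2|\ell-O(\delta\ell^2).
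\]
By the second it is at most $|W_1||W_2|+O(\delta\ell^2)$. Hence $|W_1|\ge(1-O(\delta))\ell$, and $W\cup W_1$ contradicts (R4).

Finally let $q\ge1$ and $j\in[s]$. By connectivity some $u\in Y_j$ is linked to a vertex of some $X^i_j$. A $K_{r-1}$ in their common neighbourhood avoids $X^i$ and has at most one vertex in each other $X^{i'}$. So it has at least $k$ vertices in $Y$, and $k$ of these form a $K_{k+1}$ with $u$.
\end{proof}

An \emph{$H$-vector} of $R$ is a vector $(|\phi^{-1}(v)|)_{v\in V(R)}$, where $\phi:H\to R$ is a homomorphism whose image meets exactly $r$ columns. Let $\mathcal S$ be the set of non-negative integer combinations of $H$-vectors, and $\mathcal L$ the set of all their integer combinations. Since $B$ has a perfect $H$-tiling, $b\wb_K\in\mathcal S$ for every rooted clique $K$. The use of a lattice such as $\mathcal L$ to describe divisibility obstructions comes from~\cite{KMgeo}.

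\begin{lem}\label{lem:integer}
Let $1/C_1,\xi\ll1/M,\delta$ and $\delta\ll\eta$. Let $R$ be a $(q,\ell,\delta,\eta)$-template on at most $M$ vertices, with $(\theta,k)\ne(1,1)$. Let $\zb$ be a balanced $\delta$-flat integer vector such that $\mu(\zb)\ge C_1$ is a multiple of $b$ and
\[
C_1\le\df_{ij}(\zb)\le\xi\mu(\zb)\qquad\text{for all }i\in[q],\ j\in[s].
\]
Then $\zb-\ub\in\mathcal S$ for some non-negative integer vector $\ub$ with $\|\ub\|\le C_1$. If $a=b$ or $\gcd(H)=1$, then $\zb\in\mathcal S$.
\end{lem}

\begin{proof}
In this proof `bounded' means bounded in terms of $M$ and the fixed data. There are finitely many partitioned graphs on at most $M$ vertices, so any vector chosen depending only on $R$ and its partition has bounded norm.

\medskip\noindent\emph{Producing a single defect.} We first show that for all $i\in[q]$ and $j\in[s]$ there is a balanced $\vb^{ij}\in\Cone(R)$ with $\df_{ij}(\vb^{ij})=1$ and all other defects zero.

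Write $\vb\equiv\vb'$ if $\vb-\vb'$ is balanced with all defects zero, and let $\mathcal Q$ be the convex cone of vectors equivalent to a member of $\Cone(R)$. Call a rooted clique \emph{standard} if it has a vertex in each block of some pattern, with its root in the $k$th. If we take one standard clique for each shift of a pattern, then their vectors have sum equivalent to $0$. Hence $-\wb_K\in\mathcal Q$ for every standard $K$. Fix $i$, and for each $j$ let $\xb_j$ and $\yb_j$ be unit vectors supported in $X^i_j$ and $Y_j$ respectively. Up to equivalence the choice does not matter. We must show that $\yb_j-\xb_j\in\mathcal Q$.

If $\theta=1$, then $k\ge2$, and Lemma~\ref{lem:link} gives a $K_{k+1}$ in $Y$ that meets $Y_j$. Add a vertex from each $X^{i'}$ with $i'\ne i$ to obtain a copy $K$ of $K_r$. Replacing its vertex in $Y_j$ by one in $X^i_j$ gives a standard clique $K'$ (the choice of roots does not affect the vectors). Thus $\yb_j-\xb_j\equiv\wb_K-\wb_{K'}\in\mathcal Q$.

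If $\theta<1$, pick $j'\ne j$ and a standard clique $K$ with its root in $Y_j$ and a vertex in $X^i_{j'}$. Let $K'$ be a standard clique for the pattern with $j$ and $j'$ exchanged. Obtain $\hat K$ and $\hat K'$ from $K$ and $K'$ by making the vertex in $X^i$ the root. Then $\mathcal Q$ contains
\begin{align*}
\frac{\wb_{\hat K}-\wb_K}{1-\theta}&+\theta\,\frac{\wb_{\hat K'}-\wb_{K'}}{1-\theta}+(\wb_K-\wb_{K'})\\
&\equiv(\yb_j-\xb_{j'})+\theta(\yb_{j'}-\xb_j)+(\theta\yb_j+\xb_{j'}-\theta\yb_{j'}-\xb_j)
=(1+\theta)(\yb_j-\xb_j).
\end{align*}
So the vectors $\vb^{ij}$ exist in both cases, and we may take them to be bounded.

\medskip\noindent\emph{Rounding.} Let $\pb$ be any balanced integer vector of bounded norm. The numbers $t_{ij}:=\df_{ij}(\zb-\pb)$ lie in $[0,2\xi\mu(\zb)]$. The vector $\zb-\pb-\sum t_{ij}\vb^{ij}$ is balanced and has no non-zero defect. It is also $2\delta$-flat, because every entry of $\zb$ is at least $\mu(\zb)/(2M)$, while $\mu(\zb)\ge C_1$ and $1/C_1,\xi\ll1/M,\delta$. By Lemma~\ref{lem:frac} it lies in $\Cone(R)$, and hence so does $\zb-\pb$. Write $\zb-\pb=\sum_K\lambda_Kb\wb_K$ with $\lambda_K\ge0$, and round every $\lambda_K$ down. This gives
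\begin{equation}\label{eq:round}
\zb-\pb-\ub\in\mathcal S\quad\text{for some integer vector }\ub\ge0\text{ with }\|\ub\|\le E:=|B|rM^r.
\end{equation}
Taking $\pb=0$ proves the first assertion.

\medskip\noindent\emph{Removing the remainder.} Suppose that $a=b$ or $\gcd(H)=1$. We claim that $\eb_u-\eb_v\in\mathcal L$ whenever $u$ and $v$ lie in the same column.

If $a=b$, then by Lemma~\ref{lem:link} we may assume that $u$ and $v$ are linked, through a clique $Q$ say. Map $H$ onto $Q\cup\{u\}$, and then redirect one vertex from $u$ to $v$. The two $H$-vectors differ by $\eb_u-\eb_v$.

If $\gcd(H)=1$, extend any edge $xy$ of $R$ to a $K_r$. Map the classes of an $r$-colouring of $H$ to its vertices, with classes of sizes $h_1$ and $h_2$ going to $x$ and $y$. Exchanging these two classes shows that $(h_1-h_2)(\eb_x-\eb_y)\in\mathcal L$. As $\gcd(H)=1$, we get $\eb_x-\eb_y\in\mathcal L$. The claim follows since $u$ and $v$ have a common neighbour.

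Summing $b\wb_K$ over standard cliques for the shifts of one pattern gives a member of $\mathcal L$ with all column sums $|B|$. The common column sum of $\zb$ is a multiple of $|B|$, so the claim yields $\zb\in\mathcal L$.

Write each of the finitely many $\ub\in\mathcal L$ with $\|\ub\|\le E$ as $\ub^+-\ub^-$, where $\ub^+,\ub^-\in\mathcal S$. Any $r$ columns contain a $K_r$, so every cyclic shift of the sequence of column sums of an $H$-vector is attained by another $H$-vector. We can therefore add a member of $\mathcal S$ to $\sum_{\ub}\ub^-$ to obtain a balanced vector $\pb\in\mathcal S$. This vector depends only on $R$, and $\pb+\ub\in\mathcal S$ for every such $\ub$. Now apply~\eqref{eq:round} with this $\pb$. The remainder $\ub$ lies in $\mathcal L$, because $\zb$ and $\pb$ do. Hence $\zb=(\zb-\pb-\ub)+(\pb+\ub)\in\mathcal S$.
\end{proof}

\subsection{Finding stars}

Moving the centres of stars out of oversized sets is a familiar device; see~\cite{Z,HMZ} for versions of the following lemma with two and three sets.

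\begin{lem}\label{lem:stars}
Let $\zeta>0$ be sufficiently small. Let $A_1,\dots,A_s$ be disjoint vertex sets of size $(1\pm\zeta)m$ in a graph, and let $0\le t_1,\dots,t_s\le\zeta m$ be integers. Suppose that, whenever $t_j>0$, every vertex of the other sets has at least $t_j+4b$ neighbours in $A_j$. Then there is a family of disjoint copies of $K_{1,b}$ such that exactly $t_j$ are centred in $A_j$ for each $j$, and each has all its leaves in a single one of the other sets.
\end{lem}

\begin{proof}
Call a vertex \emph{heavy} if it has at least $\sqrt\zeta m$ neighbours in one of the sets not containing it. Let $Z_j$ consist of $t_j$ heavy vertices of $A_j$, or of all of them if there are fewer. We first choose, for each $j$, $t_j-|Z_j|$ stars centred in $A_j$ and avoiding $\bigcup_iZ_i$.

We may assume that $t:=t_1-|Z_1|$ is the largest of these numbers and is positive. Then $A_1\sm Z_1$ has no heavy vertex, and every vertex of the other sets has at least $t+4b$ neighbours in it. Choose the stars one at a time. At most $s(b+1)t$ vertices are ever used, so for each $j\ne1$ the number of edges between the unused parts of $A_1\sm Z_1$ and $A_j\sm Z_j$ is always at least
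\[
(t+4b)m/2-s(b+1)t\sqrt\zeta m\ge2bm.
\]
Each side of this bipartite graph thus has a vertex of degree at least $b$, and the next star can be centred wherever it is required.

Finally choose leaves greedily for the vertices of $\bigcup_iZ_i$. This is possible since the whole family has at most $s(b+1)\zeta m<\sqrt\zeta m$ vertices.
\end{proof}

\subsection{The regularity method}

A pair $(U,U')$ is \emph{$\eps$-regular} if its density changes by at most $\eps$ on passing to any subsets of sizes at least $\eps|U|$ and $\eps|U'|$. It is \emph{$(\eps,d)$-super-regular} if, in addition, each vertex is adjacent to at least a $d$-fraction of the opposite side. We use the following standard results.

\medskip\noindent\textbf{Regularity Lemma} (degree form, see~\cite{KS}). \emph{Let $1/N\ll1/M\ll\eps$ and $d\in[0,1]$. Let $G$ be a graph on $N$ vertices, partitioned into at most $rs$ sets. Then there are a spanning subgraph $G'$ and at most $M$ disjoint clusters of equal size, each inside one of the given sets, such that: at most $\eps N$ vertices lie in no cluster; every vertex loses at most $(d+\eps)N$ neighbours in passing to $G'$; and every pair of clusters is $\eps$-regular in $G'$ with density $0$ or at least $d$.}

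\medskip\noindent\textbf{Random slicing.} \emph{Let $\eps\ll\eps'\ll d$ and fix $c>0$. Let $(U,U')$ be $\eps$-regular with density at least $d$ and $|U|=|U'|=L$. Independent uniformly random subsets of $U$ and $U'$, of prescribed sizes at least $cL$, form an $\eps'$-regular pair of density at least $d/2$ with probability tending to $1$ as $L\to\infty$.}

\smallskip\noindent This holds because the densities of edges and of $4$-cycles are concentrated, and these two densities characterise regularity; compare the Random Slicing Lemma in~\cite{MS}.

\medskip\noindent\textbf{Embedding Lemma} (see~\cite{KS}). \emph{Let $\eps\ll d$. Let $W_x$, $x\in V(H)$, be sufficiently large vertex sets, any two equal or disjoint, such that $(W_x,W_y)$ is an $\eps$-regular pair of disjoint sets with density at least $d$ for every edge $xy$ of $H$. Then there is a copy of $H$ in which each $x$ lies in $W_x$.}

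\medskip\noindent\textbf{Blow-up Lemma}~\cite{blowup}. \emph{Let $\eps\ll d$, and let $W_1,\dots,W_r$ be sufficiently large sets, every two of which form an $(\eps,d)$-super-regular pair. If the complete $r$-partite graph on these sets has a perfect $H$-tiling, then so does the union of these pairs.}

\medskip\noindent\textbf{Erd\H os's theorem}~\cite{E}. \emph{Fix $t,p\in\mathbb N$ and $c>0$, and let $n$ be sufficiently large. If $|W_1|,\dots,|W_t|\le n$, then every subset of $W_1\times\dots\times W_t$ of size at least $cn^t$ contains a product of $t$ sets of size $p$.}

\section{Proof of Theorem~\ref{theo:combined}}\label{sec:proof}

Put $\nu:=\theta/(10b)$ and $\gamma_r:=\nu$. For $q=r-1,\dots,0$ in turn choose constants
\[
\gamma_q\ll\zeta\ll\tfrac1D\ll\tfrac1M\ll\eps\ll\eps'\ll\rho\ll d\ll\delta\ll\eta\ll\gamma_{q+1}.
\]
The constants from $\zeta$ to $\eta$ depend on $q$, and we use those belonging to the value of $q$ found in Step~1. Finally choose $1/C\ll1/C_1\ll\gamma_0$.

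Let $G$ be as in the theorem and put $m:=\beta n$, a multiple of $b$. The degree condition says that
\begin{equation}\label{eq:deg}
\text{every vertex has at most $m-C$ non-neighbours in each other column.}
\end{equation}
In particular $m\ge C$.

\medskip\noindent\emph{Step 1: Partition $G$ into rows.}
Take the largest $q\in\{0,\dots,r-1\}$ for which there are disjoint sets $A^1,\dots,A^q$, each having exactly $m$ vertices in every column and spanning at most $\gamma_qm^2$ edges. Let $A^0$ be the set of remaining vertices. Write $A^i_j:=A^i\cap V_j$, $\gamma:=\gamma_q$ and $k:=r-q$.

By~\eqref{eq:deg}, if $i\in[q]$ and $v\notin V_j$, then
\begin{equation}\label{eq:outside}
|(V_j\sm A^i)\sm N(v)|\le|N(v)\cap A^i_j|.
\end{equation}
Summing over $v\in A^i$, we see that only $O(\gamma m^2)$ non-adjacent pairs have their ends in different columns and in different sets among $A^0,\dots,A^q$.

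For $i\in[q]$ let $X^i$ be the set of vertices with fewer than $\nu m$ neighbours in each $A^i_j$. These sets are disjoint by~\eqref{eq:deg}. Let $Y$ be the set of remaining vertices. A vertex of $A^i\sm X^i$ has at least $\nu m$ neighbours in $A^i$, and a vertex of $X^i\sm A^i$ lies in at least $m/2$ of the non-adjacent pairs just counted. So the symmetric differences $X^i\triangle A^i$ and $Y\triangle A^0$ have size $O(\gamma m)$.

We take $X^1,\dots,X^q,Y$ as the rows of $G$. Call a vertex \emph{settled} if, in each other column, it has at most $2\nu m$ non-neighbours outside its own row. We refer to $(\theta,k)=(1,1)$ as the \emph{grid case}. In the grid case let $Z_0$ be the set of unsettled vertices of $Y$, and otherwise put $Z_0:=\emptyset$. We have the following properties.
\begin{enumerate}[(G1)]
\item $|X^i_j|=m\pm O(\gamma m)$ and $|Y_j|=(k-1+\theta)m\pm O(\gamma m)$. Only $O(\gamma m^2)$ pairs in different rows and different columns are non-adjacent, and so $|Z_0|=O(\gamma m)$.
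\item Every vertex of $X^1\cup\dots\cup X^q$ is settled.
\item For each $i\in[q]$, every vertex of $Y$ has at least $\nu m/2$ neighbours in some block of $X^i$. Every vertex of $Z_0$ also has at least $\nu m/2$ neighbours in some block of $Y$.
\end{enumerate}
Here (G2) follows from~\eqref{eq:outside}. For the last assertion of (G3), a vertex of $Z_0$ has more than $2\nu m$ non-neighbours in $V_j\sm Y$ for some other column $V_j$, and hence fewer than $(1-2\nu)m$ in $Y_j$.

\medskip\noindent\emph{Step 2: Find copies of $B$ through a given vertex.}
A copy of $B$ has \emph{pattern} $\pi$ if its $i$th class lies in the $i$th block of $\pi$ for each $i$, the $k$th class having size $a$. A \emph{unit} consists of $s$ disjoint copies of $B$ whose patterns are the shifts of one pattern. Thus a unit has $|B|$ vertices in each column and $b$ vertices in each $X^i_j$.

\begin{claim}\label{claim:copy}
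Let $\pi$ be a pattern and let $W_i$ be a subset of its $i$th block for each $i\in[r]$. Suppose that $|W_i|\ge(i-1)m+\nu m/4$ for $i\le k$, and $|W_i|\ge\nu m/4$ for $i>k$. Then $\bigcup_iW_i$ contains a copy of $B$ with pattern $\pi$. In particular this holds if each $W_i$ omits at most $\theta m/2$ vertices of its block.
\end{claim}

\begin{proof}
By~\eqref{eq:deg}, at least $(\nu m/4)^r$ tuples in $W_1\times\dots\times W_r$ have their first $k$ vertices pairwise adjacent. By (G1), all but $O(\gamma m^r)$ of these tuples are cliques. Apply Erd\H os's theorem.
\end{proof}

Say that a vertex $v'$ of a unit \emph{can be replaced by} $v$ if $v$ is adjacent to all neighbours of $v'$ in its copy of $B$.

\begin{claim}\label{claim:unit}
Let $F$ be a set of at most $\nu m/5$ vertices, let $v\in F\cap V_j$, and let $P$ be a block in $V_j$. In each of the following cases there is a unit, disjoint from $F$, with a vertex in $P$ that can be replaced by $v$.
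\begin{enumerate}[(a)]
\item $v\in P$.
\item $v\in Z_0$.
\item $v\notin P$, and $v$ has a set $J$ of $b$ neighbours outside $F$ in a single block $P'$ of its own row. All vertices of $J\cup\{v\}$ are settled, and $v\notin Y$ unless we are in the grid case.
\end{enumerate}
\end{claim}

\begin{proof}
It suffices to find the copy of $B$ containing the replaceable vertex, since Claim~\ref{claim:copy} then supplies the other $s-1$ copies one at a time.

In cases (a) and (b) we choose a pattern having $P$ as a block. We apply Claim~\ref{claim:copy} to $P\sm F$ and to the sets $(Q\cap N(v))\sm F$, where $Q$ runs over the other blocks of the pattern. If $v\notin Y$, then any such pattern works, by (G2).

Suppose that $v\in Y$, and consider the $q$ rows not containing $P$. Their blocks have size $m\pm O(\gamma m)$. Join such a row to a column other than $V_j$ if $v$ has at least $\nu m/2$ neighbours in their common block. By (G3) each row is joined to some column. By~\eqref{eq:deg} any two rows are together joined to all $s-1\ge q$ columns. So Hall's theorem matches these rows to distinct columns. Choose a pattern containing $P$ and the matched blocks, with $P$ as its $k$th block if $P\subseteq Y$. The sets in the matched blocks have size at least $\nu m/2-|F|\ge\nu m/4$. The sets in the first $k-1$ blocks have size at least $(k-2+\theta-\nu)m$, by~\eqref{eq:deg}. Hence Claim~\ref{claim:copy} applies.

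In case (c), the blocks $P$ and $P'$ lie in different rows and different columns, so some pattern contains both. Its only block in the row of $v$ is $P'$, and the corresponding class of $B$ has size $b$. In each of its other blocks keep the common neighbours of $J$ outside $F$; except in $P$, require these vertices to be adjacent to $v$ as well. This omits at most $2(b+1)\nu m+|F|\le\theta m/2$ vertices from each block. Apply Claim~\ref{claim:copy}, and substitute $J$ for the class lying in $P'$.
\end{proof}

\medskip\noindent\emph{Step 3: Use stars to adjust the block sizes.}
By~\eqref{eq:deg}, a vertex has at least $|S|-m+C$ neighbours in any subset $S$ of another column. Together with (G1), this verifies the hypotheses of Lemma~\ref{lem:stars} in both of the following applications.

Outside the grid case, apply the lemma to the blocks of each $X^i$, with $t_j=\max(0,|X^i_j|-m+C_1)$. \emph{Reassign} each centre to the block of $Y$ in its column. After reassignment $X^i_j$ has size $\min(|X^i_j|,m-C_1)$.

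In the grid case, apply the lemma to each of the $r$ rows, using the sets $P\sm Z_0$ for its blocks $P$ and asking for $\max(0,|P\sm Z_0|-m)$ centres in $P$. Without the centres and $Z_0$, every block has at most $m$ vertices. As $n=rm$, we can reassign the centres and the vertices of $Z_0$ within their columns so that every block has size exactly $m$. No centre returns to its own block, because that block is already full.

In either case $O(\gamma m)$ vertices are reassigned. For each of them in turn, say $v$ with new block $P$, apply Claim~\ref{claim:unit}(b) or (c); the claim always refers to the original blocks. Let $F$ consist of all reassigned vertices, the leaves of all stars not centred at $v$, and all vertices deleted so far. Then $|F|=O(\gamma m)$. Substitute $v$ for the replaceable vertex, and delete the resulting $s$ copies of $B$. With respect to the new assignment, these copies meet every block in the same number of vertices as a unit does.

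Let $G_1$ be the remaining graph. All its vertices lie in their original blocks. Its columns have size $m_1/\beta$, where $m_1=m-O(\gamma m)$ is a multiple of $b$.

In the grid case every block of $G_1$ has size $m_1$ and every vertex of $G_1$ is settled. By (G1), any two blocks in different rows and columns form an $(\eps,1/2)$-super-regular pair. The shifts of one pattern partition the blocks into $s$ groups of $r$, and the Blow-up Lemma gives a perfect $H$-tiling of each group. This completes the proof in the grid case.

From now on $(\theta,k)\ne(1,1)$. The set of undeleted vertices has the following property, which is preserved when a unit is deleted.
\begin{itemize}
\item[(I)] For some multiple $m'$ of $b$, every column contains $m'/\beta$ undeleted vertices, and every $X^i_j$ contains between $m'-\zeta m$ and $m'-C_1$ of them.
\end{itemize}

\medskip\noindent\emph{Step 4: Show that the reduced graph is a template.}
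Apply the Regularity Lemma to $G_1$ and its partition into blocks. We obtain a subgraph $G'$ and clusters of size $L\ge m/M$. Put $\ell:=m/L$. Let $G^*$ consist of the edges of $G'$ inside $Y$ and all edges of $G_1$ between different rows. Let $R$ be the graph on the clusters in which two clusters are adjacent if $G^*$ has an edge between them. It inherits rows and columns from $G$.

By (G1), two clusters in different rows and columns have density $1-O(\gamma M^2)$. Since $\gamma\ll1/M\ll\eps$, they form an $\eps$-regular pair. So (R2) holds, and every edge of $R$ is an $\eps$-regular pair of density at least $d$ in $G^*$. Property (R1) holds even with $O(\eps)$ in place of $\delta$. For clusters outside $Y$, (R3) follows from (R1) and (R2). For clusters in $Y$ it holds because each of their vertices has at most $(1+O(d))m$ non-neighbours in $G^*$ in each other column.

Suppose that (R4) fails. Then $q\le r-2$, and some union of clusters spans $O(dm^2)$ edges of $G$ and has at least $(1-2\eta)m$ vertices in each $A^0_j$. Since $|A^0_j|\ge m$, we can discard vertices and add at most $2\eta m$ in each column to obtain a subset of $A^0$ with exactly $m$ vertices in each column. It spans $O(\eta m^2)\le\gamma_{q+1}m^2$ edges, contrary to the maximality of $q$. Hence $R$ is a $(q,\ell,\delta,\eta)$-template.

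\medskip\noindent\emph{Step 5: Split the clusters according to a fractional tiling.}
Let $\zb_0$ be the balanced vector on $V(R)$ that is constant on each block, has $\mu(\zb_0)=1$, and has all defects zero. Its entries are $(1\pm O(\eps))/\ell$, so $\zb_0\in\Cone(R)$ by Lemma~\ref{lem:frac}. The vector $\zb_0$ is rational and is determined by the partitioned graph $R$, for which the number of possibilities is bounded in terms of $M$. So there are a positive integer $D'\le D$ and non-negative integers $\lambda_K$ with
\[
D'\zb_0=\sum_K\lambda_K\wb_K.
\]
Let $T$ be the largest integer such that $TbD'\zb_0(U)\le L$ for every cluster $U$. Then $TbD'\zb_0(U)\ge(1-O(\eps))L$ for every $U$, and in particular $T\ge L/(2brD)$.

In each cluster $U$ choose uniformly at random disjoint \emph{subclusters} $U^K$ of size $T\lambda_Kb\wb_K(U)$, one for each rooted clique $K\ni U$ with $\lambda_K>0$. By random slicing we may assume that any two subclusters of adjacent clusters form an $\eps'$-regular pair of density at least $d/2$ in $G^*$.

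Remove from each $U^K$ the vertices adjacent in $G^*$ to less than a $d/3$-fraction of some other subcluster belonging to $K$. By regularity these form at most an $r\eps'$-fraction of $U^K$. Let $Z$ be the set of vertices of $G_1$ that now lie in no subcluster. Then $|Z|=O(\eps'm)$.

\medskip\noindent\emph{Step 6: Cover $Z$ by units.}
For each $v\in Z$ in turn, use Claim~\ref{claim:unit}(a) to find a unit containing $v$, and delete it. Here $F$ consists of $Z$, all vertices deleted so far, and every subcluster that has lost at least a $\sqrt{\eps'}$-fraction of its original size during this step. The step deletes $O(\eps'm)$ vertices, so $|F|=O(\sqrt{\eps'}m)\le\nu m/5$ throughout.

Afterwards the subclusters partition the undeleted vertices, and (I) still holds. Each subcluster has lost in total at most a $2\sqrt{\eps'}$-fraction of its original size.

\medskip\noindent\emph{Step 7: Restore the exact proportions.}
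Put $T':=\lfloor(1-\rho)T\rfloor$. The \emph{surplus} of $U^K$ is its current size minus $T'\lambda_Kb\wb_K(U)$. This is $\rho\pm3\sqrt{\eps'}$ times its original size, and so is positive. Let $\zb(U)$ be the total surplus of the subclusters of $U$. Then $\zb(U)=(\rho\pm4\sqrt{\eps'})L$, so $\zb$ is a $\delta$-flat integer vector.

The vector $\zb$ is obtained from the vector of current cluster sizes by subtracting $T'bD'\zb_0$. By (I) it is balanced, $\mu(\zb)=m'-T'bD'$ is a multiple of $b$, and all its defects lie in $[C_1,\zeta m]$. Also $\mu(\zb)\ge\rho m/2\ge C_1$. So Lemma~\ref{lem:integer} applies with $\xi=2\zeta/\rho$. It writes $\zb$ as a sum of $H$-vectors and a non-negative integer vector $\ub$ with $\|\ub\|\le C_1$, where we take $\ub=0$ if $a=b$ or $\gcd(H)=1$.

Take one homomorphism $H\to R$ for each $H$-vector in this sum. For each cluster $U$, distribute the vertices mapped to $U$, together with $\ub(U)$ blanks, among the subclusters of $U$ so that each receives exactly its surplus. For each blank discard one vertex from the subcluster concerned. Then embed and delete the copies of $H$ one at a time, placing each vertex in its allotted subcluster. Every subcluster keeps at least a $(1-2\rho)$-fraction of its original vertices throughout. The relevant pairs therefore remain $2\eps'$-regular with density at least $d/3$, and the Embedding Lemma provides each copy.

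\medskip\noindent\emph{Step 8: Apply the Blow-up Lemma.}
For each $K$ with $\lambda_K>0$, the subcluster at the root now has size $T'\lambda_Ka$, and the other $r-1$ subclusters have size $T'\lambda_Kb$. The complete $r$-partite graph on these sets has a perfect $B$-tiling, and hence a perfect $H$-tiling. By Step~5 and $\rho\ll d$, every two of the sets form a $(2\eps',d/4)$-super-regular pair. The Blow-up Lemma thus gives a perfect $H$-tiling of their union in $G$.

Together with the copies of $B$ deleted in Steps~3 and~6 and the copies of $H$ deleted in Step~7, these tilings cover all of $G$ except the $\|\ub\|\le C$ discarded vertices. This proves (i) and (ii). \qed

\section{Proofs of Theorems~\ref{theo:main} and~\ref{theo:almost}}\label{sec:deduce}

Write $\sigma:=\sigma(H)$. We use two standard choices of $B$. Rotating the classes of an $r$-colouring of $H$ gives a perfect $H$-tiling of $B(h,h)$, for which $\beta=1/r$. Fixing a class of size $\sigma h$ and rotating the others gives a perfect $H$-tiling of $B((r-1)\sigma h,(1-\sigma)h)$, for which $\beta=1/\chicr(H)$. In each proof $C'$ denotes the constant of Theorem~\ref{theo:combined} for the chosen $B$.

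\begin{proof}[Proof of Theorem~\ref{theo:main}]
Take the second choice of $B$ if $\gcd(H)=1$, and the first otherwise. Then $\beta=1/\chi^*(H)$ and Theorem~\ref{theo:combined}(ii) is available. The degree condition forces $n\ge C$, so $n$ is large. Since $G\subseteq K_s(n)$, we need only prove that the stated conditions are sufficient. We do so by deleting boundedly many copies of $H$ to make the class size a multiple of $|B|$.

Let $\mathcal V\subseteq\mathbb Z^s$ be the set of vectors obtained as follows. Place the classes of an $r$-colouring of $H$ in distinct columns; if $s>r$, optionally move one vertex to an unused column; then record the number of vertices in each column. Let $\mathbb Z\mathcal V$ be the lattice they generate.

Each of the stated conditions implies $n\1\in\mathbb Z\mathcal V$. Indeed, summing the cyclic shifts of one vector gives $h\1\in\mathbb Z\mathcal V$, which deals with the case $h\mid n$. If $s>r$ or $\gcd(H)=1$, then $\mathbb Z\mathcal V$ contains all differences of unit vectors, by moving one vertex or by exchanging colour classes respectively. It therefore contains $n\1$ whenever $h\mid sn$, and in particular whenever $K_s(n)$ has a perfect $H$-tiling. If $s=r$, then a perfect $H$-tiling of $K_s(n)$ itself expresses $n\1$ as a sum of members of $\mathcal V$.

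Let $n_1$ be the remainder of $n$ modulo $|B|$. As $h$ divides $|B|$, we have $n_1\1\in\mathbb Z\mathcal V$; fix a representation depending only on $n_1$. By symmetry $\sum_{\vb\in\mathcal V}\vb$ is a multiple of $\1$. Adding a suitable multiple of $|B|\sum_{\vb\in\mathcal V}\vb$, we express $n_2\1$ as a sum of members of $\mathcal V$, where $n_2\equiv n\pmod{|B|}$ and $n_2=O(1)$.

Any $r-1$ vertices of $G$ have at least $n-(r-1)\beta n=\theta\beta n$ common neighbours in each column they avoid. So any $r$ columns contain at least $(\theta\beta n)^r$ copies of $K_r$. Likewise, any $r+1$ columns contain at least $(\theta\beta n)^{r+1}$ transversals in which all pairs are adjacent, except perhaps the pair in two prescribed columns. By Erd\H os's theorem, each member of $\mathcal V$ is realised by a copy of $H$ in $G$ avoiding any given set of $O(1)$ vertices.

We can therefore delete disjoint copies of $H$ covering exactly $n_2$ vertices of each column. If $C\ge C'+n_2$, then Theorem~\ref{theo:combined}(ii) tiles the remaining graph.
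\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:almost}]
We add dummy vertices, as in~\cite{MMS}. Take the second choice of $B$, and let $c$ be the least integer such that $\beta c\ge C'+t$ and $|B|$ divides $n+c$. Add $c$ new vertices to each column, joined to all vertices of the other columns. The new graph has multipartite minimum degree at least
\[
(1-\beta)n-t+c\ge(1-\beta)(n+c)+C'.
\]
Apply Theorem~\ref{theo:combined}(i) and discard the copies of $H$ that contain a new vertex. At most $C'+sch=O(t+1)$ vertices of $G$ are left uncovered.
\end{proof}

\section{Lower bound constructions}\label{sec:lower}

The constructions of~\cite{MMS} work for any number of columns, as we now check. Let $n$ be large. Divide each of $s$ columns of size $n$ into $r$ blocks, forming rows $X^1,\dots,X^r$, and join two vertices exactly when they lie in different rows and different columns. Then $\delta^*$ is $n$ minus the size of the largest block, and the rows properly $r$-colour every copy of $H$.

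Suppose that $\gcd(H)\ne1$. If there is a perfect $H$-tiling, then $|X^1|-|X^2|$ is a multiple of $\gcd(H)$, or is zero if $\gcd(H)=\infty$. Start with blocks of sizes $\lfloor n/r\rfloor$ and $\lceil n/r\rceil$. Moving one vertex from $X^3$ to $X^1$ within its column changes this difference by one, so at least one of the two graphs has no perfect $H$-tiling. Both have $\delta^*\ge(1-1/r)n-2$.

Now let $H$ be arbitrary and let $1\le t<\sigma n$ be an integer. Give each block of $X^1$ size $\lceil\sigma n\rceil-t$, and divide the rest of each column as evenly as possible. Then $\delta^*\ge(1-1/\chicr(H))n-t-1$. Every copy of $H$ has at least $\sigma h$ vertices in $X^1$, so an $H$-tiling covers at most $|X^1|/\sigma<sn-s(t-1)/\sigma$ vertices. The case $t=1$ completes the proof that Theorem~\ref{theo:main} always fails with $C=-2$. Larger values of $t$ show that the linear dependence on $t$ in Theorem~\ref{theo:almost} is necessary.

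\section{Concluding remarks}

\noindent\textbf{The size of the constant.} The constant in Theorem~\ref{theo:main} must depend on $H$. For $H=K_{t,t,t}$ with $t\ge2$ and $s=3$, the exact threshold is $2n/3+t-1$ when $n$ is a large multiple of $6t$~\cite{HMZ}. Our constant depends on the Regularity Lemma, so Theorem~\ref{theo:main} does not recover the precise constants of~\cite{KM,HMZ} for the graphs treated there. It would be interesting to know whether a polynomial in $h$ suffices for large $n$.

\medskip\noindent\textbf{Bipartite $H$.} The assumption $r\ge3$ is used in Lemmas~\ref{lem:link} and~\ref{lem:integer} to transfer a vertex between any two clusters of a column. For $r=2$ the reduced graph may be disconnected, and the orders of the components of $H$ then matter. For $r=s=2$ this was analysed by Bush and Zhao~\cite{BZ}.

\end{document}
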